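\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\bba}{\mathbb A}
\newcommand{\bbb}{\mathbb B}
\newcommand{\ox}{\otimes}
\newcommand{\RMod}{R\text{-}\mathbf{Mod}}

\begin{document}

\title{Skew braidings via endofunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Lack showed that braidings on the skew monoidal category of a monoidal comonad correspond to braidings on its category of coalgebras, and so, for a bialgebra, to cobraidings. They also showed that braidings on any skew monoidal category correspond to braidings on its skew multicategory. We give short proofs of both theorems, deriving them from the same two facts about endofunctors. The hypothesis on the unit object in the comonad theorem turns out to be unnecessary.
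\end{abstract}
\maketitle

\section{Introduction}

In a skew monoidal category \cite{Sz} there is a product $XY$ and a unit $I$, but the structure maps
\[ a\colon (XY)Z\to X(YZ),\qquad \ell\colon IX\to X,\qquad r\colon X\to XI \]
need not be invertible. One family of examples comes from monoidal comonads: such a comonad $G$ on a monoidal category $\cc$ gives a skew monoidal category $\cc[G]$, in which the product of $X$ and $Y$ is $X\ox GY$. For a bialgebra $B$ this becomes $X\ox B\ox Y$. Other examples are best described by their multimaps, using the equivalence between skew monoidal categories and left representable skew multicategories \cite{BL18}.

Bourke and Lack \cite{BL20} defined a braiding in this setting to be a natural isomorphism $s\colon (XA)B\to (XB)A$ subject to four axioms, and proved a classification theorem for each kind of example. The first \cite[Theorem~4.5]{BL20} identifies braidings on $\cc[G]$ with braidings on the category $\cc^G$ of coalgebras, assuming that the maps $I\ox A\to X\ox A$ induced by the points of $X$ are jointly epimorphic. It follows \cite[Theorem~4.7]{BL20} that for a bialgebra the braidings are the cobraidings. The second \cite[Theorem~5.5]{BL20} identifies braidings on a skew monoidal category with braidings on its skew multicategory. Its proof fills an appendix, in which the actions of the generating braids are built up in stages and five equivariance equations are checked case by case.

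Here we prove both theorems by working with the functors $T_A\colon X\mapsto XA$. These lie in a \emph{strict} monoidal category, where $s$ is an ordinary Yang--Baxter operator, and so all braids act at once. There is a canonical map $\eta$ from any product of the $T_A$ to a single such functor, and we need two facts about it: it can be slid past a crossing, and it intertwines the actions of braids. For a comonad, $\eta$ is the coaction. The second fact then shows that a braiding is determined by its components at $X=I$, with no hypothesis on $\cc$. For a skew multicategory, every multimap is described by $\eta$ followed by a unary map, and the two facts are the two halves of equivariance.

The passage to endofunctors is the familiar device for strictifying a monoidal category, and the treatment of braids follows Joyal and Street \cite{JS}. The functors $T_A$ already occur in \cite[Section~3]{BL20}, where they are used to compute mates. We also take three ideas from \cite{BL20}: cancelling $s$ to obtain its compatibility with $r$, extending from cofree coalgebras by split equalizers, and defining the action on loose maps through the unit. We do not assume any result of that paper. Among related works, Lobbia \cite{Lob} treats a finite version of the second theorem, involving only multimaps of low arity, which is applied to Gray-categories in \cite{BLo}. Proch\'azkov\'a \cite{Pr} constructs skew braidings from actions of braided monoidal categories; for comonads this is the easier direction of the first theorem. Braidings on the algebras for an opmonoidal monad were classified in terms of R-matrices in \cite[Theorem~8.5]{BV}.

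The paper is arranged as follows. In Section~\ref{sect:braided} we restate the definition of braiding and prove the two facts. In Section~\ref{sect:comonad} we prove the comonad theorem, Theorem~\ref{thm:comonad}, and specialise it to bialgebras in Theorem~\ref{thm:bialgebra}. Section~\ref{sect:multi}, which is independent of Section~\ref{sect:comonad}, contains the multicategory theorem, Theorem~\ref{thm:multi}.

\section{Braided skew monoidal categories}\label{sect:braided}

Let $\ca$ be a skew monoidal category. Write $\ce$ for the category of endofunctors of $\ca$, with the strict monoidal structure $F\ox F'=F'\circ F$, and write $\phi^X$ for the component at $X$ of a morphism $\phi$ of $\ce$. Each object $A$ gives a functor $T_A\colon X\mapsto XA$, and each $k\colon A\to B$ gives $T_k\colon T_A\to T_B$.

Greek capitals denote finite lists of objects, and a comma denotes concatenation. For $\Gamma=(A_1,\dots,A_n)$ put $T_\Gamma=T_{A_1}\ox\dots\ox T_{A_n}$. We write $X\Gamma$ and $k\Gamma$ for its values on objects and morphisms, so that $X\Gamma$ is the left-bracketed product of $X,A_1,\dots,A_n$. For $\phi\colon T_\Gamma\to T_\Delta$ and $\psi\colon T_{\Gamma'}\to T_{\Delta'}$ we have
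\[ (\phi\ox\psi)^X=\psi^{X\Delta}\circ(\phi^X\Gamma'). \]

The structure maps of $\ca$ give morphisms $a\colon T_A\ox T_B\to T_{AB}$ and $r\colon 1\to T_I$ in $\ce$. The axioms $(1\ell)\circ a\circ(r1)=1$, $a\circ r=1r$ and $\ell\circ r=1_I$ show that $m=T_\ell\circ a\colon T_I\ox T_I\to T_I$ satisfies
\begin{equation}\label{eq:unit}
m\circ(r\ox1)=1=m\circ(1\ox r).
\end{equation}
Define $a_{Y;\Gamma}\colon T_Y\ox T_\Gamma\to T_{Y\Gamma}$ by $a_{Y;\emptyset}=1$ and $a_{Y;\Gamma,A}=a\circ(a_{Y;\Gamma}\ox1)$, and put
\[ \eta_\Gamma=a_{I;\Gamma}\circ(r\ox1)\colon T_\Gamma\to T_{I\Gamma}. \]

\begin{definition}
A \emph{braiding} on $\ca$ is a family of isomorphisms $s_{A;B}\colon T_A\ox T_B\to T_B\ox T_A$, natural in $A$ and $B$, such that
\begin{align}
(s\ox1)\circ(1\ox s)\circ(s\ox1)&=(1\ox s)\circ(s\ox1)\circ(1\ox s),\label{B1}\\
s_{A;BC}\circ(1\ox a)&=(a\ox1)\circ(1\ox s)\circ(s\ox1),\label{B2}\\
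s_{AB;C}\circ(a\ox1)&=(1\ox a)\circ(s\ox1)\circ(1\ox s),\label{B3}\\
T_{s^Y_{A;B}}\circ a_{Y;A,B}&=a_{Y;B,A}\circ(1\ox s_{A;B}).\label{B4}
\end{align}
It is a \emph{symmetry} if $s_{B;A}\circ s_{A;B}=1$.
\end{definition}

Evaluated at $X$, these equations are the four diagrams of \cite[Definition~2.2]{BL20}, in the same order.

Let $\bbb$ be the strict monoidal category whose objects are lists, and in which each element $\beta$ of the braid group $\cb_n$ gives a morphism $(B_{\beta1},\dots,B_{\beta n})\to(B_1,\dots,B_n)$. By Artin's presentation of $\cb_n$, a family of isomorphisms $s_{A;B}$ satisfying \eqref{B1} is the same thing as a strict monoidal functor
\[ \bbb\to\ce,\qquad \Gamma\mapsto T_\Gamma,\quad \beta\mapsto s_\beta, \]
with $s_{A;B}$ the image of the generating crossing $\chi\colon(A,B)\to(B,A)$. Given lists $\Gamma_1,\dots,\Gamma_n$, we write $\tilde\beta\colon(\Gamma_{\beta1},\dots,\Gamma_{\beta n})\to(\Gamma_1,\dots,\Gamma_n)$ for the braid obtained from $\beta$ by replacing each strand with a bundle of parallel strands. The image of $\tilde\chi\colon(\Gamma,\Delta)\to(\Delta,\Gamma)$ is written $s_{\Gamma;\Delta}$. It is the identity if either list is empty, and
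\begin{equation}\label{eq:block}
s_{\Theta;\Gamma,\Delta}=(1\ox s_{\Theta;\Delta})\circ(s_{\Theta;\Gamma}\ox1),\qquad
s_{\Gamma,\Delta;\Theta}=(s_{\Gamma;\Theta}\ox1)\circ(1\ox s_{\Delta;\Theta}).
\end{equation}

\subsection*{Consequences of the axioms}

Fix a braiding $s$. Say that $\phi\colon T_\Gamma\to T_\Delta$ \emph{slides} if for every list $\Theta$
\begin{equation}\label{eq:slide}
s_{\Theta;\Delta}\circ(1\ox\phi)=(\phi\ox1)\circ s_{\Theta;\Gamma},\qquad
s_{\Delta;\Theta}\circ(\phi\ox1)=(1\ox\phi)\circ s_{\Gamma;\Theta}.
\end{equation}
By \eqref{eq:block} it suffices to check this when $\Theta$ is a single object, and sliding maps are closed under $\ox$ as well as composition. If $\phi_i\colon T_{\Gamma_i}\to T_{B_i}$ slides for each $i$, then for every $\beta\in\cb_n$
\begin{equation}\label{eq:cable}
s_\beta\circ(\phi_{\beta1}\ox\dots\ox\phi_{\beta n})=(\phi_1\ox\dots\ox\phi_n)\circ s_{\tilde\beta}.
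\end{equation}
Indeed, for a generator one slides the two maps at the crossing in turn, and the equation passes to products and inverses of braids.

\begin{proposition}\label{prop:slide}
The maps $T_k$, $a$ and $r$ slide. Hence so does each $\eta_\Gamma$.
\end{proposition}

\begin{proof}
For $T_k$ this is naturality of $s$, and for $a$ it is \eqref{B2} and \eqref{B3}. Thus $m$ slides. Write $s=s_{C;I}$ and $\kappa=s\circ(1\ox r)$; the first equation of \eqref{eq:slide} for $r$ says that $\kappa=r\ox1$. Using \eqref{eq:unit} and sliding $m$, we have
\[ s=s\circ(1\ox m)\circ(1\ox1\ox r)=(m\ox1)\circ(1\ox\kappa)\circ s. \]
Cancelling $s$ gives $(m\ox1)\circ(1\ox\kappa)=1$, and therefore
\[ r\ox1=(m\ox1)\circ(1\ox\kappa)\circ(r\ox1)=(m\ox1)\circ(r\ox1\ox1)\circ\kappa=\kappa. \]
The second equation follows by the same argument with $\ox$ reversed.
\end{proof}

\begin{proposition}\label{prop:strong}
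For every braid $\tau\colon\Gamma\to\Delta$ we have $T_{s^I_\tau}\circ\eta_\Gamma=\eta_\Delta\circ s_\tau$.
\end{proposition}

\begin{proof}
Call $\phi\colon T_\Gamma\to T_\Delta$ \emph{strong} if $T_{\phi^Y}\circ a_{Y;\Gamma}=a_{Y;\Delta}\circ(1\ox\phi)$ for all $Y$. Identities, composites and inverses of strong maps are strong. So are tensor products: since $a_{Y;\Gamma,\Gamma'}=a_{Y\Gamma;\Gamma'}\circ(a_{Y;\Gamma}\ox1)$, and $a_{Z;\Gamma'}$ is natural in $Z$, strong maps $\phi$ and $\psi\colon T_{\Gamma'}\to T_{\Delta'}$ satisfy
\begin{align*}
T_{(\phi\ox\psi)^Y}\circ a_{Y;\Gamma,\Gamma'}
&=T_{\psi^{Y\Delta}}\circ a_{Y\Delta;\Gamma'}\circ\bigl((T_{\phi^Y}\circ a_{Y;\Gamma})\ox1\bigr)\\
&=a_{Y;\Delta,\Delta'}\circ(1\ox\phi\ox\psi).
\end{align*}
By \eqref{B4} each $s_{A;B}$ is strong, hence so is $s_\tau$. Now put $Y=I$ and precompose with $r\ox1$.
\end{proof}

\section{Monoidal comonads and bialgebras}\label{sect:comonad}

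In this section $\cc$ is a monoidal category, written as if strict, with product $X.Y$.

\subsection{Monoidal comonads}

Let $(G,\delta,\epsilon)$ be a monoidal comonad on $\cc$, with structure maps $G_2\colon GX.GY\to G(X.Y)$ and $G_0\colon I\to GI$. We write $\gamma_M\colon M\to GM$ for the coaction of a coalgebra $M$. The category $\cc^G$ is monoidal, with $\gamma_{M.N}=G_2\circ(\gamma_M.\gamma_N)$. The maps $\gamma_M$, $\delta$ and $G_2$ are coalgebra maps, and hence so is
\[ v=G_2\circ(1.\delta)\colon GA.GB\to G(A.GB). \]
The skew monoidal category $\cc[G]$ has product $X.GY$, unit $I$, and structure maps $a=1.v$, $\ell=\epsilon$ and $r=1.G_0$; see \cite{LS}.

We apply Section~\ref{sect:braided} to $\ca=\cc[G]$. For a morphism $\phi$ of $\cc$, let $[\phi]$ be the natural transformation with components $1_X.\phi$. Then $[\phi]\ox[\psi]=[\phi.\psi]$ and $[\phi]^I=\phi$, while $T_k=[Gk]$, $a=[v]$ and $r=[G_0]$. If $\gamma$ is the coaction of $GA.GB$, associativity of $G_2$ gives
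\[ v\circ(v.1)=G_2\circ(G_2.1)\circ(1.\delta.\delta)=G_2\circ(1.\gamma). \]
Together with $G_2\circ(G_0.1)=1$, this shows that
\begin{equation}\label{eq:coaction}
a_{Y;A,B}=[G_2\circ(1.\gamma)],\qquad \eta_{A,B}=[\gamma],\qquad \eta_A=[\delta].
\end{equation}

A \emph{braiding on $G$} is a natural isomorphism $y_{A,B}\colon GA.GB\to GB.GA$ such that $[y]$ is a braiding on $\cc[G]$. Both sides of each axiom then have the form $[\phi]$, so it is enough to impose the axioms at $X=I$; this is how the definition is phrased in \cite[Section~4]{BL20}.

\begin{theorem}\label{thm:comonad}
Let $G$ be a monoidal comonad on an arbitrary monoidal category $\cc$. The formulas $y_{A,B}=c_{GA,GB}$ and $s=[y]$ give bijections between
\begin{enumerate}
\item braidings $y$ on $G$;
\item braidings $c$ on the monoidal category $\cc^G$;
\item braidings $s$ on the skew monoidal category $\cc[G]$.
\end{enumerate}
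\end{theorem}

\begin{proof}
Let $s$ be a braiding on $\cc[G]$, and put $y=s^I$. By \eqref{eq:coaction}, Proposition~\ref{prop:strong} for the crossing $\chi$ says that
\[ 1_X.(Gy\circ\gamma)=(1_X.\gamma)\circ s^X. \]
Composing with $1_X.\epsilon$ gives $1_X.y=s^X$, which is the bijection between (1) and (3). Taking $X=I$ instead shows that $y$ is a coalgebra map.

Next let $c$ be a braiding on $\cc^G$, and put $y_{A,B}=c_{GA,GB}$. For $s=[y]$, equation \eqref{B1} is the Yang--Baxter equation for $c$, while \eqref{B2} and \eqref{B3} follow from the hexagon axioms and naturality of $c$ with respect to $v$. Equation \eqref{B4} follows from \eqref{eq:coaction} and
\[ G(1.y)\circ G_2\circ(1.\gamma)=G_2\circ\bigl(1.(Gy\circ\gamma)\bigr)=G_2\circ(1.\gamma)\circ(1.y). \]
Moreover $y$ determines $c$, since naturality gives
\begin{equation}\label{eq:restrict}
(\gamma_N.\gamma_M)\circ c_{M,N}=y_{M,N}\circ(\gamma_M.\gamma_N),
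\end{equation}
and $\gamma_N.\gamma_M$ has the retraction $\epsilon.\epsilon$.

Finally let $y$ be any braiding on $G$. By Proposition~\ref{prop:slide}, both $[\delta]=\eta_A$ and $[G_2]=T_{1.\epsilon}\circ a$ slide. Evaluating \eqref{eq:cable} and \eqref{eq:slide} at $I$, we get
\begin{align}
y\circ(\delta.\delta)&=(\delta.\delta)\circ y,\label{eq:ydelta}\\
y\circ(G_2.1)&=(1.G_2)\circ(y.1)\circ(1.y),\label{eq:yG}
\end{align}
and the mirror image of \eqref{eq:yG}. For coalgebras $M$ and $N$, the diagram of coalgebra maps
\[ \xymatrix@C3pc{
M.N \ar[r]^-{\gamma.\gamma} & GM.GN \ar@<.6ex>[r]^-{G\gamma.G\gamma} \ar@<-.6ex>[r]_-{\delta.\delta} & G^2M.G^2N } \]
is an equalizer in $\cc$ split by the counits, and so is an equalizer in $\cc^G$. The invertible coalgebra maps $y$ commute with both parallel arrows, by naturality and \eqref{eq:ydelta}. They therefore restrict to isomorphisms $c_{M,N}$ in $\cc^G$ satisfying \eqref{eq:restrict}. These are natural because $y$ and $\gamma$ are, and $c_{GA,GB}=y_{A,B}$ by \eqref{eq:ydelta}. By \eqref{eq:restrict} and \eqref{eq:yG},
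\begin{align*}
(\gamma_P.\gamma_{M.N})\circ(c_{M,P}.1)\circ(1.c_{N,P})
&=(1.G_2)\circ(y.1)\circ(1.y)\circ(\gamma_M.\gamma_N.\gamma_P)\\
&=y_{M.N,P}\circ(\gamma_{M.N}.\gamma_P).
\end{align*}
Thus $(c_{M,P}.1)\circ(1.c_{N,P})$ satisfies the equation which characterises $c_{M.N,P}$. This is one hexagon axiom, and the other is its mirror image.
\end{proof}

\begin{remark}
The counit does the work of the joint epimorphism hypothesis in \cite{BL20}. That hypothesis is also used there for general skew cowarpings, which have no counit, and about these we make no claim.
\end{remark}

\subsection{The case of bialgebras}

Let $B$ be a bialgebra over a commutative ring $R$. Then $G=B\ox-$ is a monoidal comonad on $\RMod$ whose coalgebras are the left $B$-comodules, and we write $\RMod[B]$ for the resulting skew monoidal category. In Sweedler notation, a \emph{cobraiding} is a convolution-invertible linear map $\sigma\colon B\ox B\to R$ satisfying
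\begin{gather*}
\sigma(p_1,q_1)\,q_2p_2=p_1q_1\,\sigma(p_2,q_2),\\
\sigma(p,qw)=\sigma(p_1,q)\,\sigma(p_2,w),\qquad \sigma(pq,w)=\sigma(q,w_1)\,\sigma(p,w_2).
\end{gather*}
(Some authors write the arguments of $\sigma$ in the other order.) As in \cite{BL20}, we use the classical theorem that
\[ c(m\ox n)=\sigma(m_{-1},n_{-1})\,n_0\ox m_0 \]
defines a bijection between cobraidings on $B$ and braidings on the monoidal category of $B$-comodules \cite[Proposition~15.2]{St}.

\begin{theorem}\label{thm:bialgebra}
For a bialgebra $B$ over a commutative ring $R$, the following are in bijection:
\begin{enumerate}
\item cobraidings on $B$;
\item braidings on the skew monoidal category $\RMod[B]$;
\item braidings on the monoidal category of $B$-comodules.
\end{enumerate}
The braiding on $\RMod[B]$ corresponding to $\sigma$ is
\[ x\ox p\ox y\ox q\ox z\;\longmapsto\;\sigma(p_1,q_1)\,x\ox q_2\ox z\ox p_2\ox y. \]
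\end{theorem}

\begin{proof}
Theorem~\ref{thm:comonad} relates (2) and (3), and the classical theorem relates (1) and (3). The formula is $1_X\ox c_{B\ox Y,B\ox Z}$.
\end{proof}

\subsection{Duality}

Since Theorem~\ref{thm:comonad} places no condition on $\cc$, it applies equally to $\cc^{\mathrm{op}}$. Thus for any opmonoidal monad $H$, braidings on the category of $H$-algebras correspond to braidings on the right skew monoidal category with product $X.HY$. This includes the monads on bimodules defined by bialgebroids over arbitrary base rings.

\section{Braided skew multicategories}\label{sect:multi}

\subsection{Skew multicategories}

A skew multicategory $\bba$ \cite{BL18} consists of a multicategory of \emph{loose} maps $\Gamma\to B$, together with sets of \emph{tight} maps $X,\Gamma\to B$ and functions $j$ from tight maps to loose ones. There are tight identities, and there is a tight substitution $g(h,f_1,\dots,f_n)$ for tight $g,h$ and loose $f_i$. Substitution is associative and unital, and $j$ preserves it and the identities. We write $\circ_i$ for substitution in position $i$, and omit $j$ when a substitution calls for a loose map. The tight unary maps form a category $\ca$.

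Suppose from now on that $\bba$ is left representable. Thus there are tight maps $e\colon X,A\to XA$ and a loose nullary map $u$ with codomain $I$, such that substitution in the first position gives bijections
\[ \bba_t(XA,\Gamma;B)\cong\bba_t(X,A,\Gamma;B),\qquad \bba_t(I,\Gamma;B)\cong\bba_\ell(\Gamma;B) \]
between the indicated sets of tight and loose maps. The corresponding skew monoidal structure on $\ca$ \cite[Section~6.2]{BL18} is defined by
\[ (kk')\circ e=e(k,k'),\quad a\circ(e\circ_1e)=e\circ_2e,\quad r=e\circ_2u,\quad (\ell\circ e)\circ_1u=j1. \]

Define $\theta_{X;\Gamma}\colon X,\Gamma\to X\Gamma$ by $\theta_{X;\emptyset}=1$ and $\theta_{X;\Gamma,A}=e\circ_1\theta_{X;\Gamma}$. Each tight $g\colon X,\Gamma\to B$ is $g^\flat\circ\theta$ for a unique $g^\flat\colon X\Gamma\to B$ in $\ca$. Each loose $f\colon\Gamma\to B$ is $f^\sharp\circ_1u$ for a unique tight $f^\sharp\colon I,\Gamma\to B$. Induction on $\Delta$ gives $\theta_{X;\Delta}\circ_1k=(k\Delta)\circ\theta_{W;\Delta}$ for $k\colon W\to X$, and $\theta_{W\Gamma;\Delta}\circ_1\theta_{W;\Gamma}=\theta_{W;\Gamma,\Delta}$. Hence for tight maps $g\colon X,\Delta\to C$ and $h\colon W,\Gamma\to X$ we have
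\begin{equation}\label{eq:first}
(g\circ_1h)^\flat=g^\flat\circ(h^\flat\Delta).
\end{equation}

\subsection{Loose maps as natural transformations}

For a loose map $f\colon\Gamma\to B$, put
\[ \hat f^X=(e\circ_2f)^\flat\colon X\Gamma\to XB. \]
Applying \eqref{eq:first} to $(e\circ_2f)\circ_1k=(k1)\circ(e\circ_2f)$ shows that this is natural in $X$, so that $\hat f\colon T_\Gamma\to T_B$. The definitions of the structure maps say precisely that
\[ \widehat{jk}=T_k,\qquad \widehat{je}=a,\qquad \hat u=r. \]

\begin{lemma}\label{lem:hat}
Let $g\colon X,B_1,\dots,B_n\to C$ and $h\colon W,\Gamma_0\to X$ be tight, let $f_i\colon\Gamma_i\to B_i$ be loose, and put $\Gamma=(\Gamma_1,\dots,\Gamma_n)$. Then
\begin{equation}\label{eq:subst}
g(h,f_1,\dots,f_n)^\flat=g^\flat\circ(\hat f_1\ox\dots\ox\hat f_n)^X\circ(h^\flat\Gamma).
\end{equation}
Moreover, for tight $g\colon Y,\Delta\to B$ and loose $f\colon\Delta\to B$,
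\begin{equation}\label{eq:hat}
\widehat{jg}=T_{g^\flat}\circ a_{Y;\Delta},\qquad \hat f=T_{f^{\sharp\flat}}\circ\eta_\Delta.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:first} it suffices to prove \eqref{eq:subst} for $g=\theta$ and $h=1$. This follows by induction on $n$, applying \eqref{eq:first} to
\[ \theta(1,f_1,\dots,f_n)=(e\circ_2f_n)\circ_1\theta(1,f_1,\dots,f_{n-1}). \]
Taking $g=e\circ_2f$ and $h=1$ in \eqref{eq:subst} shows that $f(f_1,\dots,f_n)$ is sent to $\hat f\circ(\hat f_1\ox\dots\ox\hat f_n)$. Since $\theta$ is an iterated composite of maps $e$, it follows that $\widehat{j\theta}_{Y;\Delta}=a_{Y;\Delta}$. Now \eqref{eq:hat} follows from $g=g^\flat\circ\theta$ and $f=f^\sharp\circ_1u$.
\end{proof}

\subsection{Braidings on left representable skew multicategories}

A \emph{braiding} on $\bba$ \cite[Section~5.3]{BL20} consists of right actions of braids $\beta\colon\Gamma\to\Delta$ on the multimaps. A loose $f\colon\Delta\to C$ is sent to $f\cdot\beta\colon\Gamma\to C$. A tight $g\colon X,\Delta\to C$ is sent to $g*\beta\colon X,\Gamma\to C$, so that the first input stays fixed. One requires
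\begin{align}
j(g*\beta)&=jg\cdot(1\ox\beta),\label{E0}\\
g(h*\tau_0,f_1\cdot\tau_1,\dots,f_n\cdot\tau_n)&=g(h,f_1,\dots,f_n)*(\tau_0\ox\dots\ox\tau_n),\label{E1}\\
(g*\beta)(h,f_{\beta1},\dots,f_{\beta n})&=g(h,f_1,\dots,f_n)*(1\ox\tilde\beta)\label{E2}
\end{align}
for tight $g,h$ and loose $f_i$. One also requires the \emph{loose versions} of \eqref{E1} and \eqref{E2}, in which $g$ is loose, $*$ is replaced by $\cdot$, and $h$, $\tau_0$ and the factor $1$ are omitted. In \cite{BL20} the last two equations are combined into one, using the operadic composite $\beta(\tau_1,\dots,\tau_n)=(\tau_1\ox\dots\ox\tau_n)\circ\tilde\beta$. The braiding is a \emph{symmetry} if the actions depend only on the underlying permutation of $\beta$.

\begin{theorem}\label{thm:multi}
Let $\bba$ be a left representable skew multicategory and $\ca$ the corresponding skew monoidal category. The formula
\[ s^X_{A;B}=(\theta_{X;B,A}*\chi)^\flat\colon(XA)B\to(XB)A \]
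gives a bijection between braidings on $\bba$ and braidings on $\ca$, under which symmetries correspond to symmetries.
\end{theorem}

\begin{proof}
Let $s$ be a braiding on $\ca$. Since $\beta\mapsto s_\beta$ is a functor, we may define actions by
\begin{equation}\label{eq:action}
(g*\beta)^\flat=g^\flat\circ s^X_\beta,\qquad (f\cdot\beta)^\sharp=f^\sharp*\beta.
\end{equation}
We claim that for all loose maps
\begin{align}
\widehat{f\cdot\tau}&=\hat f\circ s_\tau,\label{H1}\\
s_\beta\circ(\hat f_{\beta1}\ox\dots\ox\hat f_{\beta n})&=(\hat f_1\ox\dots\ox\hat f_n)\circ s_{\tilde\beta}.\label{H2}
\end{align}
By \eqref{eq:hat} and Proposition~\ref{prop:strong}, the left side of \eqref{H1} is
\[ T_{f^{\sharp\flat}}\circ T_{s^I_\tau}\circ\eta=T_{f^{\sharp\flat}}\circ\eta\circ s_\tau=\hat f\circ s_\tau. \]
By \eqref{eq:hat} and Proposition~\ref{prop:slide}, each $\hat f_i$ slides, so \eqref{H2} is an instance of \eqref{eq:cable}.

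Keep the notation of Lemma~\ref{lem:hat}, and put $\Phi=g^\flat\circ(\hat f_1\ox\dots\ox\hat f_n)^X$ and $\tau=\tau_1\ox\dots\ox\tau_n$. By \eqref{eq:subst}, \eqref{H1} and \eqref{H2}, applying $\flat$ to the left sides of \eqref{E1} and \eqref{E2} gives
\[ \Phi\circ s^X_\tau\circ\bigl((h^\flat\circ s^W_{\tau_0})\Theta\bigr)
\qquad\text{and}\qquad
\Phi\circ s^X_{\tilde\beta}\circ(h^\flat\Theta), \]
where $\Theta$ is the domain of $\tau$ or $\tilde\beta$ respectively. By naturality in $X$, these are
\[ \Phi\circ(h^\flat\Gamma)\circ s^W_{\tau_0\ox\tau}
\qquad\text{and}\qquad
\Phi\circ(h^\flat\Gamma)\circ s^W_{1\ox\tilde\beta}, \]
which are the results of applying $\flat$ to the right sides. This proves \eqref{E1} and \eqref{E2}. Their loose versions are the case $h=1_I$, because $g(f_1,\dots,f_n)^\sharp=g^\sharp(1_I,f_1,\dots,f_n)$ for loose $g$. Equation \eqref{E0} is the case of \eqref{E2} in which $h=\ell\circ e$ and the $f_i$ are identities, because $(jg)^\sharp=g\circ_1(\ell\circ e)$ for tight $g$. Thus we have a braiding on $\bba$, and the formula in the statement recovers $s$ from it.

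Conversely, given a braiding on $\bba$, put $s^X_\beta=(\theta_{X;\Delta}*\beta)^\flat$ for each $\beta\colon\Gamma\to\Delta$. By \eqref{E1} with $n=0$ we have $g*\beta=g^\flat\circ(\theta*\beta)$. By the loose version of \eqref{E2}, followed by \eqref{E0}, we have $(f^\sharp\circ_1u)\cdot\beta=(f^\sharp*\beta)\circ_1u$. So the given actions satisfy \eqref{eq:action}, and in particular $s^X_\beta$ is functorial in $\beta$. Taking the $f_i$ to be identities in \eqref{E1} and \eqref{E2} gives $(\theta*\beta)\circ_1(h*\tau)=(\theta\circ_1h)*(\tau\ox\beta)$, which by \eqref{eq:first} says that
\[ s^X_\beta\circ\bigl((h^\flat\circ s^W_\tau)\Gamma\bigr)=(h^\flat\Delta)\circ s^W_{\tau\ox\beta}. \]
For unary $h$ this is naturality of $s_\beta$, and for $h=\theta$ it says that $s_\tau\ox s_\beta=s_{\tau\ox\beta}$. Thus $\beta\mapsto s_\beta$ is a strict monoidal functor $\bbb\to\ce$. It is therefore determined by the isomorphisms $s_{A;B}$, and these satisfy \eqref{B1}.

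By \eqref{eq:subst}, equation \eqref{E1} for $g=e$ and $h=1$ gives \eqref{H1}, and equation \eqref{E2} for $g=\theta$ and $h=1$ gives \eqref{H2}. In \eqref{H2} take $\beta=\chi$. Letting $f_1$ and $f_2$ come from morphisms of $\ca$ gives naturality of $s_{A;B}$ in $A$ and $B$, while $(f_1,f_2)=(je,1)$ and $(1,je)$ give \eqref{B2} and \eqref{B3}. In \eqref{H1} take $f=j\theta_{Y;B,A}$ and $\tau=1\ox\chi$. Then $f\cdot\tau=j(s^Y_{A;B}\circ\theta)$ by \eqref{E0}, and \eqref{eq:hat} turns the equation into \eqref{B4}. So $s$ is a braiding on $\ca$, from which \eqref{eq:action} recovers the given actions.

Finally, the symmetric group is the quotient of $\cb_n$ by the squares of the generators. Hence $s$ is a symmetry just when $s_\beta$ depends only on the underlying permutation of $\beta$, and by \eqref{eq:action} this holds just when the same is true of the actions.
\end{proof}

\begin{thebibliography}{10}

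\bibitem{BL18}
J.~Bourke and S.~Lack, Skew monoidal categories and skew multicategories, \emph{J. Algebra} 506 (2018), 237--266.

\bibitem{BL20}
J.~Bourke and S.~Lack, Braided skew monoidal categories, \emph{Theory Appl. Categ.} 35 (2020), 19--63. Numbering follows the December 2017 preprint, arXiv:1712.08276.

\bibitem{BLo}
J.~Bourke and G.~Lobbia, The symmetric skew monoidal structure of Gray-categories, arXiv:2610.31410 (2026).

\bibitem{BV}
A.~Brugui\`eres and A.~Virelizier, Hopf monads, \emph{Adv. Math.} 215 (2007), 679--733.

\bibitem{JS}
A.~Joyal and R.~Street, Braided tensor categories, \emph{Adv. Math.} 102 (1993), 20--78.

\bibitem{LS}
S.~Lack and R.~Street, Skew monoidales, skew warpings and quantum categories, \emph{Theory Appl. Categ.} 26 (2012), 385--402.

\bibitem{Lob}
G.~Lobbia, A finite approach to representable multicategories and related structures, arXiv:2312.06237 (2023).

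\bibitem{Pr}
P.~Proch\'azkov\'a, Skew monoidal structures on actegories, arXiv:2506.06847 (2025).

\bibitem{St}
R.~Street, \emph{Quantum Groups: A Path to Current Algebra}, Cambridge University Press, 2007.

\bibitem{Sz}
K.~Szlach\'anyi, Skew-monoidal categories and bialgebroids, \emph{Adv. Math.} 231 (2012), 1694--1730.

\end{thebibliography}

\end{document}
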